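\documentclass[a4paper,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\os}[1]{\left\{#1\right\}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\alp}{alph}
\DeclareMathOperator{\val}{val}
\newcommand{\att}[3]{\hspace*{1mm}\overset{#2\,#3}{\vphantom{b}#1}\hspace*{1mm}}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Distinguishing compressed words by their subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A distinguisher of two words is a (scattered) subword of exactly one of them.
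  Two words are related by Simon's congruence $\sim_k$ if all their
  distinguishers are longer than $k$. Schnoebelen and Veron raised the question
  of whether the length of a shortest distinguisher can be computed efficiently
  when both words are compressed by straight-line programs.

  We show that it can. Our algorithm is deterministic and runs in polynomial
  time, with the alphabet being part of the input. It also produces a
  straight-line program for a shortest distinguisher, which may be exponentially
  long. In particular, $u \sim_k v$ is decidable in polynomial time for
  compressed words $u,v$ and a binary number $k$. By contrast, it is
  $\mathrm{PSPACE}$-hard to decide whether all subwords of $u$ of length at most
  $k$ are subwords of $v$.

  We also show that the result cannot be obtained by compressing shortlex normal
  forms. These may require exponentially many rules, and computing their length
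  is $\#\mathrm{P}$-hard.
\end{abstract}

\section{Introduction}

A word $u$ is a (scattered) \emph{subword} of $v$, in symbols $u \prec v$, if $u$
results from $v$ by erasing letters. A \emph{distinguisher} of $u$ and $v$ is a
word which is a subword of exactly one of them. We denote the length of a
shortest distinguisher by $d(u,v)$, with $d(u,u)=\infty$. \emph{Simon's
congruence} $\sim_k$ relates $u$ and $v$ whenever $d(u,v)>k$. Simon introduced it
in order to study the piecewise testable languages~\cite{Simon72,Simon75}. The
largest $k$ with $u \sim_k v$, that is, the number $d(u,v)-1$, is known as the
\emph{subword distance} of $u$ and $v$; see~\cite{SS83,SVi24}.

The computation of $d(u,v)$ has a long history. H\'ebrard solved the problem in
linear time for two letters~\cite{Hebrard91}, and larger alphabets were treated
by Garel~\cite{Garel93} and by Simon~\cite{Simon03}. Fleischer and Kufleitner
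decided $u \sim_k v$ over an alphabet $A$ in time $\Oh(\abs{A}\abs{uv})$ by
computing shortlex normal forms~\cite{FK18}. Barker et al.\ removed the factor
$\abs{A}$ for integer alphabets~\cite{BFHMN20}. Finally, Gawrychowski et al.\
computed $d(u,v)$ itself in linear time~\cite{GKKMS21}.

Much less is known if the words are given by \emph{straight-line programs}
(SLPs), that is, by context-free grammars generating a single word each.
Decompression then takes exponential time. Equality of compressed words is
nevertheless decidable in polynomial time~\cite{HJM96,MSU97,Plandowski94}, but
other comparisons tend to be intractable. Computing the Hamming distance is
$\#\mathrm{P}$-complete~\cite{Lifshits07}. The complexity of deciding $u \prec v$
was first studied by Lifshits and Lohrey~\cite{LL06}, and Lohrey recently proved
that this problem is $\mathrm{PSPACE}$-complete for two letters~\cite{Lohrey26}.
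Choosing $k=\abs{u}$, we see that the one-sided version of Simon's congruence,
which asks whether all subwords of $u$ of length at most $k$ occur in $v$, is
$\mathrm{PSPACE}$-hard as well.

There are positive results for parameters of a single compressed word $u$.
Schnoebelen and Veron computed in polynomial time the largest $k$ such that $u$
contains all words of length $k$ as subwords. In the same paper, they stated as
open whether the length of a shortest distinguisher of two compressed words can
be computed efficiently~\cite[Section~1]{SVe23}. Later, Schnoebelen, Veron and
Vialard used tropical algebra to compute the piecewise complexity
$\max_{v \neq u} d(u,v)$ in polynomial time~\cite{SVV25}. We are not aware of a
previous polynomial-time algorithm for $d(u,v)$, even for two letters.

Two methods suggest themselves for deciding $u \sim_k v$ on SLPs. One can compute
the set of subwords of length at most $k$ for every variable. These sets can have
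$\abs{A}^k$ elements, and the relevant values of $k$ are themselves exponential
in the input size. Alternatively, one can try to compute SLPs for the shortlex
normal forms and to compare them. We will see that such SLPs can be
superpolynomially large.

We answer the question of Schnoebelen and Veron affirmatively. Given SLPs for $u$
and $v$ over an arbitrary alphabet, we compute $d(u,v)$ in deterministic
polynomial time (Theorem~\ref{thm:main}), together with an SLP for a shortest
distinguisher (Theorem~\ref{thm:distinguisher}). The lower bounds for normal
forms are given in Theorem~\ref{thm:nf}.

Our starting point is the key idea of Fleischer and Kufleitner~\cite{FK18}: the
relevance of a position for $\sim_k$ is measured by the sum of the lengths of the
shortest \emph{rankers} reaching it from the left and from the right, and these
lengths are maintained by one counter per letter. They use the sum to decide
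whether a letter can be deleted. We use it to decide how precisely the factor in
front of the letter has to be compared. The factors come from H\'ebrard's arch
factorization~\cite{Hebrard91}. Arches have been applied to Simon's congruence
before. Karandikar, Kufleitner and Schnoebelen derived a sufficient condition for
$u \sim_k v$ in terms of smaller alphabets~\cite{KKS15}. Fleischmann, H\"ofer,
Huch and Nowotka reduced the congruence to words with a single arch and
characterized the binary case~\cite{FHHN23}. With the counters we obtain an exact
recursion over arbitrary alphabets, and we show that on compressed words it has
only polynomially many distinct subproblems.

\section{Preliminaries}\label{sec:prelim}

We consider words over a finite alphabet $A$. The empty word is $\eps$, and
$\alp(u)$ is the set of letters occurring in $u$. If $u \neq v$, then
$1 \leq d(u,v) \leq \max(\abs{u},\abs{v})$, and $d(u,v)=1$ holds if and only if
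$\alp(u) \neq \alp(v)$. For $b \in \alp(u)$, let $u/b$ be the prefix of $u$ which
precedes the last occurrence of $b$. Thus $zb \prec u$ if and only if
$z \prec u/b$.

Let $\emptyset \neq B \subseteq A$. A \emph{$B$-arch} is a word $U$ with
$\alp(U)=B$ whose last letter occurs only once in $U$. A \emph{$B$-co-arch} is
the reversal of a $B$-arch. Every $u \in B^*$ has a unique factorization
$u = U_1 \cdots U_t u'$ into $B$-arches $U_j$ and a \emph{rest} $u'$ with
$\alp(u') \neq B$. When we speak of the arches of a nonempty word $u$, we always
take $B = \alp(u)$, so that $t \geq 1$. The \emph{children} of $u$ are its rest
$u'$ and the words $U_j/b$ for $1 \leq j \leq t$ and $b \in B$. Since $U_j/b$
misses the last letter of $U_j$, the alphabet of every child is a proper subset
of $B$.

An SLP has exactly one rule for each of its variables $X$. This rule is of the
form $X \to a$ or $X \to YZ$, the rules are acyclic, and all variables are
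reachable from the start variable. We write $\val(X)$ for the word derived from
$X$ and $\alp(X)$ for its alphabet. The \emph{size} of an SLP is its number of
rules, and $\eps$ is represented by an SLP without rules. In constructions we
allow arbitrary right-hand sides, since the above form can be restored in
polynomial time. Numbers are always written in binary.

The following tasks can be carried out in polynomial time on SLPs; see the
survey~\cite{Lohrey12}. One can compute the length, the alphabet, and the
position of the first, the last or the $j$-th occurrence of a letter. One can
compute SLPs for the factor between two given positions and for the image under a
letter-to-letter morphism. Most importantly, one can decide whether two SLPs
generate the same word~\cite{HJM96,MSU97,Plandowski94}.

Let $a$ and $b$ be letters, possibly equal. An \emph{$(a,b)$-gap} of $u$ is a
word $w$ with $a,b \notin \alp(w)$ such that $awb$ is a factor of $u$. The next
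lemma is an instance of a standard argument on SLPs.

\begin{lemma}\label{lem:gaps}
  If $u$ is given by an SLP of size $n$, then $u$ has at most $n$ distinct
  $(a,b)$-gaps. SLPs for them can be computed in polynomial time.
\end{lemma}

\begin{proof}
  Consider an occurrence of $awb$ for a gap $w$, and take the lowest node of the
  derivation tree which covers it. Let $X \to YZ$ be the rule at this node. Then
  $awb$ consists of a nonempty suffix of $\val(Y)$ and a nonempty prefix of
  $\val(Z)$. The suffix starts at the last $a$ of $\val(Y)$, and the prefix ends
  at the first $b$ of $\val(Z)$. Hence the rule determines $w$. To list the gaps,
  we extract this candidate for every rule with $a \in \alp(Y)$ and
  $b \in \alp(Z)$, and we keep it if it contains neither $a$ nor $b$.
\end{proof}

\section{Counters and outline of the paper}\label{sec:outline}

We recall the tools of~\cite{FK18}. An \emph{$\X$-ranker} is a nonempty sequence
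of instructions $\X_a$. It starts to the left of a word, and $\X_a$ moves to the
nearest $a$ on the right. A \emph{$\Y$-ranker} starts to the right of the word,
and its instructions $\Y_a$ move to the nearest $a$ on the left. The
\emph{attribute} $(x_i,y_i)$ of a position $i$ consists of the least number of
instructions with which an $\X$-ranker, respectively a $\Y$-ranker, arrives
at~$i$.

We call $q$ a \emph{$b$-witness} for $v$ if $q \prec v$ and $bq \not\prec v$. The
\emph{counter} $\mu_b(v)$ is the length of a shortest $b$-witness for $v$. A
$\Y$-ranker traces the rightmost embedding of a word. Therefore, the positions of
$a_1 \cdots a_n$ satisfy
\begin{equation}\label{eq:y}
  y_i = 1 + \mu_{a_i}(a_{i+1} \cdots a_n).
\end{equation}
The numbers $\mu_b(v)$ already appear as side distances in Simon's thesis;
see~\cite{SVi24}. Up to reversal and a shift by one, the following lemma is the
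update rule of~\cite[Algorithm~1]{FK18}. We include the proof because we also
need the witnesses.

\begin{lemma}\label{lem:update}
  The $b$-witnesses for $cv$ are the words $cq$ where $q$ is a $c$-witness for
  $v$ and, if $b \neq c$, the $b$-witnesses for $v$. In particular,
  $\mu_c(cv) = \mu_c(v)+1$, and $\mu_b(cv) = \min(\mu_b(v),\mu_c(v)+1)$ for
  $b \neq c$.
\end{lemma}

\begin{proof}
  Let $p$ be a $b$-witness for $cv$. If $p \prec v$, then $b \neq c$ and $p$ is a
  $b$-witness for $v$. Otherwise, $p=cq$ with $q \prec v$ and $cq \not\prec v$.
  For the converse, note that $cq \not\prec v$ implies $bcq \not\prec cv$, and
  that for $b \neq c$, the relation $bq \not\prec v$ implies $bq \not\prec cv$.
\end{proof}

For a set of letters $B$, let $\mu^B(v)$ be the vector $(\mu_b(v))_{b \in B}$. We
let $B^*$ act from the left on vectors $g \in \mathbb{Z}^B$ by
\begin{equation*}
  (c \cdot g)(c) = g(c)+1
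  \qquad\text{and}\qquad
  (c \cdot g)(b) = \min\bigl(g(b),g(c)+1\bigr) \text{ for } b \neq c.
\end{equation*}
Then $\mu^B(\eps)=0$ and $\mu^B(zv) = z \cdot \mu^B(v)$ for all $z \in B^*$.
Adding an integer $i$ to a vector means adding it to every entry. We have
$z \cdot (g+i) = (z \cdot g) + i$. The action is linear over the $(\min,+)$
semiring, which is the point of view taken in~\cite{SVV25}.

\begin{lemma}\label{lem:matrix}
  Given an SLP for $z \in B^*$, a vector $g \in \mathbb{Z}^B$ and $b \in B$, one
  can compute in polynomial time the vector $z \cdot g$ and an SLP for a shortest
  $b$-witness for $z$.
\end{lemma}

\begin{proof}
  The case $z=\eps$ is trivial. We assign a $B \times B$ matrix $M_X$ to every
  variable $X$. For $X \to c$, let $M_X[b,c]=1$ for all $b$, let $M_X[b,b]=0$ for
  $b \neq c$, and let all other entries be $\infty$. For $X \to YZ$, let
  $M_X[b,a] = \min_{e \in B}(M_Y[b,e]+M_Z[e,a])$. By induction,
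  $(\val(X) \cdot g)(b) = \min_{a \in B}(M_X[b,a]+g(a))$. The finite entries are
  at most $\abs{z}$, so all matrices can be computed in polynomial time.

  For each finite entry, we define a word $W_X[b,a]$ of length $M_X[b,a]$. For
  $X \to c$, this is $c$ or $\eps$. For $X \to YZ$, it is $W_Y[b,e]\,W_Z[e,a]$
  for a letter $e$ attaining the minimum. These definitions are SLP rules. By
  Lemma~\ref{lem:update} and induction, $W_X[b,a]\,q$ is a $b$-witness for
  $\val(X)\,v$ whenever $q$ is an $a$-witness for $v$. Now let $X$ be the start
  variable, let $q=v=\eps$, and choose $a$ such that $M_X[b,a]$ is minimal. Then
  $W_X[b,a]$ is a $b$-witness for $z$ of length $(z \cdot 0)(b) = \mu_b(z)$.
\end{proof}

Let $u = U_1 \cdots U_t u'$ be the arch factorization of a nonempty word with
alphabet $B$. For $0 \leq j \leq t$, the \emph{$j$-th profile} of $u$ is the
vector
\begin{equation*}
  g_j = \mu^B(U_{j+1} \cdots U_t u') - (t-j).
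\end{equation*}
The profiles can be computed from right to left:
\begin{equation}\label{eq:profile}
  g_t = \mu^B(u')
  \qquad\text{and}\qquad
  g_{j-1} = (U_j \cdot g_j) - 1.
\end{equation}
The \emph{labelled arch word} of $u$ is $\Lambda(u) = (U_1,g_1) \cdots (U_t,g_t)$,
where each pair is regarded as a single letter.

\begin{example}\label{ex:running}
  Our running example consists of the words $u = abaac \cdot aabc \cdot b$ and
  $v = abac \cdot aabbc \cdot b$. Each has two arches and the rest $b$. Written
  with its attributes, $u$ reads
  \begin{equation*}
    \att{a}{1}{3}\att{b}{1}{2}\att{a}{2}{4}\att{a}{3}{3}\att{c}{1}{2}
    \cdot
    \att{a}{2}{2}\att{a}{3}{1}\att{b}{2}{2}\att{c}{2}{1}
    \cdot
    \att{b}{3}{1}
  \end{equation*}
  With entries in the order $a,b,c$, we have $\mu^B(aabcb) = (2,1,1)$ and
  $\mu^B(b) = (0,1,0)$. Thus $g_1 = (1,0,0)$ and $g_2 = (0,1,0)$. The arches of
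  $v$ carry the same two profiles.
  \qed
\end{example}

Our algorithm for $d(u,v)$ has three phases.

\begin{description}
\item[Phase 1:] List a set of factors of $u$ and $v$, called pieces, which
  contains $u$ and $v$ and is closed under taking children.
\item[Phase 2:] Compute an SLP for the labelled arch word of every nonempty
  piece.
\item[Phase 3:] Compute $d$ on all pairs of pieces, from small alphabets to large
  ones. Each value is found by binary search, and each step of the search is an
  equality test for two labelled arch words with renamed letters.
\end{description}

The \textsf{\textbf{outline}} follows these phases. Section~\ref{sec:reduction}
expresses $d(u,v)$ in terms of children and profiles, and it turns this
expression into the equality test of Phase~3. Section~\ref{sec:counting} shows
that a compressed word has only polynomially many distinct pieces and profiles.
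Section~\ref{sec:algorithm} presents the algorithm, and
Section~\ref{sec:distinguisher} extracts a shortest distinguisher. In
Section~\ref{sec:nf}, we turn to normal forms.

\section{Alphabet reduction}\label{sec:reduction}

We begin by removing the first arch from both words. The two observations in the
next lemma are well known; compare~\cite{FHHN23,KKS15}.

\begin{lemma}\label{lem:cancel}
  Let $U$ and $V$ be $B$-arches, let $R,S \in B^*$, and let $k \geq 1$.
  \begin{enumerate}
  \item[(a)] If $w \prec R$ and $w \not\prec S$, then $cw \prec UR$ and
    $cw \not\prec VS$ for the last letter $c$ of $V$.
  \item[(b)] If $R \sim_{k-1} S$, then $VR \sim_k VS$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (a) holds because $c$ occurs in $U$, whereas the first $c$ of $VS$ is the
  last letter of $V$. For (b), let $w \prec VR$ with $1 \leq \abs{w} \leq k$.
  Write $w=w_1w_2$ where $w_1$ is the longest prefix of $w$ with $w_1 \prec V$.
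  Then $w_2 \prec R$, and $w_1$ is nonempty since $\alp(V)=B$. Hence
  $w_2 \prec S$ and $w \prec VS$. The other direction is symmetric.
\end{proof}

When one arch is exchanged for another, the remainder of the word influences $d$
only through its counters.

\begin{lemma}\label{lem:exchange}
  Let $U$ and $V$ be $B$-arches and let $R \in B^*$. The distinguishers of $UR$
  and $VR$ are exactly the words $zbq$ such that $b \in B$, the word $z$ is a
  distinguisher of $U/b$ and $V/b$, and $q$ is a $b$-witness for $R$.
\end{lemma}

\begin{proof}
  A distinguisher $w$ of $UR$ and $VR$ lies in $B^*$ and is not a subword of $R$.
  Taking the longest suffix $q$ of $w$ with $q \prec R$, we obtain $w=zbq$ where
  $b \in B$ and $q$ is a $b$-witness for $R$.

  Now consider any word $zbq$ of this form. Since $bq \not\prec R$, every
  embedding of $zbq$ into $UR$ maps $zb$ into $U$. Together with $q \prec R$,
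  this shows that $zbq \prec UR$ if and only if $z \prec U/b$. Likewise,
  $zbq \prec VR$ if and only if $z \prec V/b$.
\end{proof}

\begin{proposition}\label{prp:step}
  For all $B$-arches $U,V$ and all $R,S \in B^*$, we have
  \begin{equation*}
    d(UR,VS) = 1 + \min\Bigl(d(R,S),\
      \min_{b \in B}\bigl(\mu_b(R) + d(U/b,V/b)\bigr)\Bigr).
  \end{equation*}
\end{proposition}

\begin{proof}
  Let $k \geq 1$. By Lemma~\ref{lem:cancel}(a) and symmetry, $UR \sim_k VS$
  implies $R \sim_{k-1} S$. If $R \sim_{k-1} S$ holds, then
  Lemma~\ref{lem:cancel}(b) shows that $UR \sim_k VS$ is equivalent to
  $UR \sim_k VR$. Therefore, $d(UR,VS)$ is the minimum of $1+d(R,S)$ and
  $d(UR,VR)$. The latter number is given by Lemma~\ref{lem:exchange}.
\end{proof}

For the remainder of this section, let $u = U_1 \cdots U_s u'$ and
$v = V_1 \cdots V_t v'$ be the arch factorizations of two words with the same
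alphabet $B \neq \emptyset$, and assume $s \leq t$. Let $g_j$ and $h_j$ be the
profiles of $u$ and $v$, respectively. For $0 \leq j \leq s$, we put
\begin{equation*}
  R_j = U_{j+1} \cdots U_s u', \qquad
  S_j = V_{j+1} \cdots V_t v', \qquad
  D_j = j + d(R_j,S_j).
\end{equation*}
We have $D_0 = d(u,v)$ and $j + \mu_b(R_j) = s + g_j(b)$. Hence, for
$1 \leq j \leq s$, Proposition~\ref{prp:step} yields
\begin{equation}\label{eq:D}
  D_{j-1} = \min\Bigl(D_j,\
    s + \min_{b \in B}\bigl(g_j(b) + d(U_j/b,V_j/b)\bigr)\Bigr).
\end{equation}
In particular, $D_0 \leq D_1 \leq \cdots \leq D_s$.

\begin{proposition}\label{prp:formula}
  We have $d(u,v) > s$. If $s<t$, then $d(u,v) = s+1$. If $s=t$, then
  \begin{equation}\label{eq:formula}
    d(u,v) = t + \min\Bigl(d(u',v'),\
      \min_{1 \leq j \leq t,\; b \in B}\bigl(g_j(b) + d(U_j/b,V_j/b)\bigr)\Bigr).
  \end{equation}
\end{proposition}

\begin{proof}
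  Every word in $B^*$ of length at most $s$ is a subword of both $u$ and $v$.
  This shows $D_0>s$. If $s<t$, then $\alp(R_s) \neq B = \alp(S_s)$ and thus
  $D_0 \leq D_s = s+1$. If $s=t$, then $D_t = t+d(u',v')$, and
  \eqref{eq:formula} follows by applying \eqref{eq:D} for $j=1,\ldots,t$.
\end{proof}

\begin{example}\label{ex:formula}
  For the words of Example~\ref{ex:running}, we have $d(u',v')=\infty$. The other
  terms of the minimum in \eqref{eq:formula} are as follows:
  \begin{equation*}
    \begin{array}{c|ccc}
      & a & b & c \\ \hline
      j=1 & 1+d(aba,ab)=3 & d(a,a)=\infty & d(abaa,aba)=3 \\
      j=2 & d(a,a)=\infty & 1+d(aa,aab)=2 & d(aab,aabb)=2
    \end{array}
  \end{equation*}
  Thus $d(u,v)=2+2=4$. Omitting the profiles would give the wrong value $3$.
  \qed
\end{example}

Formula~\eqref{eq:formula} cannot be evaluated term by term on compressed words,
since $t$ may be exponential. We therefore restate it using an equivalence
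relation on labelled arches. Let $\ell \geq 1$. For $B$-arches $U,V$ and vectors
$g,h \in \mathbb{Z}^B$, we write $(U,g) \approx_\ell (V,h)$ if every $b \in B$
with $\min(g(b),h(b)) < \ell$ satisfies
\begin{equation*}
  g(b) = h(b)
  \qquad\text{and}\qquad
  U/b \,\sim_{\ell - g(b)}\, V/b.
\end{equation*}
This is an equivalence relation. Indeed, it is the kernel of the map which sends
$(U,g)$ to the set of all triples $(b,g(b),K)$ such that $g(b)<\ell$ and $K$ is
the $\sim_{\ell-g(b)}$-class of $U/b$.

\begin{theorem}\label{thm:criterion}
  Suppose that $s=t$ and let $\ell \geq 1$. Then $u \sim_{t+\ell} v$ if and only
  if $u' \sim_\ell v'$ and $(U_j,g_j) \approx_\ell (V_j,h_j)$ for all
  $j \in \os{1,\ldots,t}$.
\end{theorem}

\begin{proof}
  All values of $d$ are positive. Hence, by \eqref{eq:formula}, we have
  $u \sim_{t+\ell} v$ if and only if $u' \sim_\ell v'$ and
  $U_j/b \sim_{\ell-g_j(b)} V_j/b$ for all $j$ and $b$ with $g_j(b)<\ell$. It
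  remains to show that $u \sim_{t+\ell} v$ and $\min(g_j(b),h_j(b))<\ell$ imply
  $g_j(b)=h_j(b)$.

  From $D_j \geq D_0 > t+\ell$ we obtain $R_j \sim_{t-j+\ell} S_j$. Consequently,
  $R_j$ and $S_j$ have the same $b$-witnesses of length less than $t-j+\ell$. By
  the assumption on the profiles, such a witness exists. This yields
  $\mu_b(R_j)=\mu_b(S_j)$ and thus $g_j(b)=h_j(b)$.
\end{proof}

\section{Counting pieces and profiles}\label{sec:counting}

Taking children repeatedly leads to a recursion whose depth can be as large as
the alphabet. A polynomial bound on the number of children of each word is
therefore not enough. Instead, we describe one small family which contains the
words of all levels.

Let $\$$ be a letter outside $A$. A word $z \in A^*$ is a \emph{piece} of $u$ if
$\$u\$$ has a factor $pzq$ with the following two properties:
\begin{itemize}
\item The word $p$ contains a letter outside $\alp(z)$, and the last letter of
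  $p$ occurs only once in $p$.
\item The word $q$ contains a letter outside $\alp(z)$, and the first letter of
  $q$ occurs only once in $q$.
\end{itemize}
We call $(p,q)$ a \emph{frame} of $z$. The word $u$ is a piece of itself, with
frame $(\$,\$)$.

\begin{lemma}\label{lem:closed}
  Every child of a nonempty piece of $u$ is a piece of $u$.
\end{lemma}

\begin{proof}
  Let $z = U_1 \cdots U_t z'$ be the arch factorization of a piece with frame
  $(p,q)$. The alphabet of a child is a proper subset of $\alp(z)$. Thus each of
  the words $p,q,U_1,\ldots,U_t$ contains a letter which is missing from the
  child. In particular, $(U_t,q)$ is a frame of $z'$.

  For the child $U_j/b$, write $U_j = (U_j/b)\,q'$. The first letter $b$ of $q'$
  occurs only once in $q'$, and the last letter of $q'$ does not occur in
  $U_j/b$. Therefore, $(p,q')$ is a frame of $U_j/b$ if $j=1$, and
  $(U_{j-1},q')$ is one if $j>1$.
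\end{proof}

\begin{proposition}\label{prp:pieces}
  If $u \in A^*$ is given by an SLP of size $n$, then $u$ has at most
  $(n+3)(\abs{A}+1)^4$ distinct pieces. SLPs for them can be computed in
  polynomial time.
\end{proposition}

\begin{proof}
  We claim that the pieces are exactly the words $z$ obtained as follows. Choose
  $a,b,c,e \in A \cup \os{\$}$ and an $(a,b)$-gap $w$ of $\$u\$$ such that $c$
  and $e$ occur in $awb$, with the first $c$ strictly before the last $e$. Let
  $z$ be the factor strictly between these two positions.

  Suppose that $z$ is obtained in this way, and let $awb=pzq$ be the
  corresponding factorization. Then $z$ is a factor of $w$, so it contains none
  of $a$, $b$ and $\$$. The word $p$ contains $a$ and ends with its only $c$, and
  $q$ contains $b$ and starts with its only $e$. Hence $(p,q)$ is a frame.

  Conversely, let $(p,q)$ be a frame of a piece $z$. Replace $p$ by its shortest
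  suffix, and $q$ by its shortest prefix, containing a letter outside $\alp(z)$.
  The result is still a frame. Now $pzq = awb$ with $\alp(w)=\alp(z)$ and
  $a,b \notin \alp(z)$, so $w$ is an $(a,b)$-gap. The last letter $c$ of $p$ is
  the first $c$ of $awb$, and the first letter $e$ of $q$ is the last $e$ of
  $awb$. This proves the claim.

  The word $\$u\$$ has an SLP of size at most $n+3$. Both assertions now follow
  from Lemma~\ref{lem:gaps}.
\end{proof}

Next, we consider the profiles. The counters take exponentially many values along
a compressed word. However, a co-arch shifts all of them by the same amount.

\begin{lemma}\label{lem:shift}
  If $C$ is a $B$-co-arch and $w \in B^*$, then $\mu^B(wC) = \mu^B(w)+1$.
\end{lemma}

\begin{proof}
  Let $b \in B$. The first letter of $C$ is a $b$-witness for $C$, while $\eps$
  is not. Hence $\mu^B(C) = \mu^B(\eps)+1$. Now let $w$ act on both sides.
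\end{proof}

For a nonempty word $u$ with alphabet $B$, let $G(u)$ be the set of all vectors
$\mu^B(\alpha)$ where $\alpha$ is a child of $u$.

\begin{lemma}\label{lem:profiles}
  If $U$ is an arch of $u$ and $g \in G(u)$, then $(U \cdot g) - 1 \in G(u)$. In
  particular, all profiles of $u$ belong to $G(u)$.
\end{lemma}

\begin{proof}
  Let $g = \mu^B(\alpha)$ for a child $\alpha$. The shortest suffix $C$ of
  $U\alpha$ with $\alp(C)=B$ is a $B$-co-arch. Let $c$ be its first letter. Since
  $\alp(\alpha) \neq B$, the suffix $C$ starts inside $U$, namely at the last $c$
  of $U$. Thus $U\alpha = (U/c)\,C$, and Lemma~\ref{lem:shift} gives
  $U \cdot g = \mu^B(U\alpha) = \mu^B(U/c)+1$. The second assertion follows
  from~\eqref{eq:profile}.
\end{proof}

The children selected by this proof for the successive profiles are the
$\alpha$-factors of~\cite{FHHN23}.

\begin{example}
  The children of $u = abaac \cdot aabc \cdot b$ are $a$, $aa$, $aab$, $aba$,
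  $abaa$ and $b$. The child $aa = aabc/b$ has the frame $(abaac,bc)$, which
  shortens to $(c,b)$. We have $g_2 = \mu^B(b)$. The word $aabc \cdot b$ consists
  of $a$ and the co-arch $abcb$, and therefore $g_1 = \mu^B(a)$.
  \qed
\end{example}

\section{Computing the subword distance}\label{sec:algorithm}

We first compute arch factorizations in compressed form. A left-to-right scan has
to remember a subset of the alphabet, so it has exponentially many states.
However, the first arch to end inside a given factor ends at the first occurrence
of some letter in that factor. This observation is due to Schnoebelen and
Veron~\cite{SVe23}, who used it for counting arches.

\begin{lemma}\label{lem:arches}
  Let $u = U_1 \cdots U_t u'$ be the arch factorization of a nonempty word given
  by an SLP. One can compute in polynomial time SLPs for $u'$, for each of the
  distinct arches, and for the word $[U_1] \cdots [U_t]$ in which every arch $U$
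  is replaced by a single letter $[U]$.
\end{lemma}

\begin{proof}
  Let $B=\alp(u)$ and let $\#$ be a new letter. For $w \in B^*$, let $\widehat{w}$
  be obtained by inserting $\#$ after each $B$-arch in the factorization of $w$.
  For every variable $X$ and every $c \in \alp(X)$, write $\val(X)=pcw$ with
  $c \notin \alp(p)$. We construct, bottom-up, variables $X_c$ with
  $\val(X_c) = p\,c\,\#\,\widehat{w}$.

  For $X \to c$, we take $X_c \to c\#$. Consider a rule $X \to YZ$. If
  $c \notin \alp(Y)$, we take $X_c \to Y Z_c$. Otherwise, we compute the set
  $E \subsetneq B$ of letters following the last $\#$ in $\val(Y_c)$. If
  $E \cup \alp(Z) \neq B$, then no further arch is completed, and we take
  $X_c \to Y_c Z$. If $E \cup \alp(Z) = B$, let $e$ be the letter of
  $B \setminus E$ whose first occurrence in $\val(Z)$ is rightmost. The next arch
  ends at this occurrence, and we take $X_c \to Y_c Z_e$. If $X$ is the start
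  variable and $c$ is the letter whose first occurrence in $u$ is rightmost, then
  $\val(X_c) = \widehat{u}$.

  We thus have an SLP for $\#\widehat{u} = \# U_1 \# \cdots \# U_t \# u'$, which
  we bring into the form of Section~\ref{sec:prelim}. The rest $u'$ is the suffix
  after the last $\#$, and the arches are the $(\#,\#)$-gaps. We list them by
  Lemma~\ref{lem:gaps} and remove duplicates by equality tests.

  For each variable $X$ of this SLP with $\# \in \alp(X)$, we introduce a
  variable $X'$ deriving the sequence of arches between the first and the last
  $\#$ of $\val(X)$. For $X \to \#$, we take $X' \to \eps$. Consider $X \to YZ$.
  If $\#$ occurs only in $\val(Y)$ or only in $\val(Z)$, we take $X' \to Y'$ or
  $X' \to Z'$, respectively. Otherwise, we take $X' \to Y'\,[U]\,Z'$, where $U$
  is the factor between the last $\#$ of $\val(Y)$ and the first $\#$ of
  $\val(Z)$. The copy of the start variable derives $[U_1] \cdots [U_t]$.
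\end{proof}

By Lemma~\ref{lem:profiles}, the profiles can be attached by a transducer with
the state set $G(u)$. We apply it by the usual product
construction~\cite{BCR08}.

\begin{lemma}\label{lem:labelled}
  Given an SLP for a nonempty word $u$, one can compute an SLP for $\Lambda(u)$
  in polynomial time.
\end{lemma}

\begin{proof}
  Lemma~\ref{lem:arches} provides SLPs for all children of $u$, so we can compute
  $G(u)$ by Lemma~\ref{lem:matrix}. In particular, this set has polynomial size.
  For every variable $X$ of the SLP for $[U_1] \cdots [U_t]$, we define a map
  $\tau_X \colon G(u) \to G(u)$ and variables $X_g$ for $g \in G(u)$:
  \begin{align*}
    &\text{for } X \to [U]: &
      \tau_X(g) &= (U \cdot g) - 1, &
      X_g &\to (U,g); \\
    &\text{for } X \to YZ: &
      \tau_X(g) &= \tau_Y(\tau_Z(g)), &
      X_g &\to Y_{\tau_Z(g)}\, Z_g.
  \end{align*}
  The maps are well defined by Lemma~\ref{lem:profiles}, and they are computable
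  in polynomial time by Lemma~\ref{lem:matrix}. Suppose that an occurrence of $X$
  derives $[U_{i+1}] \cdots [U_j]$. By \eqref{eq:profile} and induction, we have
  $\tau_X(g_j)=g_i$, and $X_{g_j}$ derives
  $(U_{i+1},g_{i+1}) \cdots (U_j,g_j)$. Hence, for the start variable $X$, the
  variable $X_{g_t}$ derives $\Lambda(u)$.
\end{proof}

Algorithm~\ref{alg:distance} fills a table $T$ with the values of $d$ on all
pairs of pieces. It calls Algorithm~\ref{alg:test}, which implements
Theorem~\ref{thm:criterion}.

\begin{algorithm}[ht]
\caption{Computing $d(u,v)$}\label{alg:distance}
\begin{algorithmic}[1]
  \State $P \gets$ the set of all pieces of $u$ and of $v$
  \ForAll {nonempty $z \in P$}
    \State compute an SLP for $\Lambda(z)$ and locate the children of $z$ in $P$
  \EndFor
  \ForAll {$(z,w) \in P \times P$ in ascending order of
           $\max(\abs{\alp(z)},\abs{\alp(w)})$}
    \If {$z=w$} $T[z,w] \gets \infty$
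    \ElsIf {$\alp(z) \neq \alp(w)$} $T[z,w] \gets 1$
    \ElsIf {$\abs{\Lambda(z)} \neq \abs{\Lambda(w)}$}
      $T[z,w] \gets \min(\abs{\Lambda(z)},\abs{\Lambda(w)})+1$
    \Else
      \State find the least $\ell \geq 1$ with
        $\textsc{Test}(z,w,\ell) = \textbf{false}$ by binary search
      \State $T[z,w] \gets \abs{\Lambda(z)} + \ell$
    \EndIf
  \EndFor
  \State \Return $T[u,v]$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\textsc{Test}(z,w,\ell)$ for pieces $z,w$ with rests $z',w'$}\label{alg:test}
\begin{algorithmic}[1]
  \If {$T[z',w'] \leq \ell$} \Return \textbf{false}
  \EndIf
  \State using $T$, partition the letters of $\Lambda(z)\Lambda(w)$ into
    $\approx_\ell$-classes
  \State let $\pi$ be the morphism which maps each of these letters to its class
  \State \Return whether $\pi(\Lambda(z)) = \pi(\Lambda(w))$
\end{algorithmic}
\end{algorithm}

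\begin{example}
  The labelled arch words in our running example are
  $\Lambda(u) = (abaac,g_1)(aabc,g_2)$ and $\Lambda(v) = (abac,g_1)(aabbc,g_2)$.
  By Example~\ref{ex:formula}, their first letters are $\approx_\ell$-equivalent
  for $\ell \leq 2$, and their second letters only for $\ell=1$. The test
  succeeds for $\ell=1$ and fails for $\ell=2$, so the algorithm returns $2+2$.
  \qed
\end{example}

This brings us to the main theorem.

\begin{theorem}\label{thm:main}
  Given an alphabet $A$ and SLPs for $u,v \in A^*$, one can compute $d(u,v)$ in
  deterministic polynomial time. In particular, $u \sim_k v$ is decidable in
  polynomial time for $k$ given in binary.
\end{theorem}

\begin{proof}
  We show by induction that Algorithm~\ref{alg:distance} sets $T[z,w]=d(z,w)$.
  The first two cases are clear, and the third is
  Proposition~\ref{prp:formula}. In the last case, $z$ and $w$ are distinct words
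  with the same alphabet $B \neq \emptyset$ and the same number $t$ of arches.
  All their children lie in $P$ by Lemma~\ref{lem:closed}, and each child uses
  fewer than $\abs{B}$ distinct letters. Hence $T$ is already correct on every
  pair of these children. This suffices for deciding $\approx_\ell$, because
  $U/b \sim_{\ell-g(b)} V/b$ means $T[U/b,V/b] > \ell-g(b)$. By
  Theorem~\ref{thm:criterion}, the test succeeds if and only if
  $d(z,w) > t+\ell$. Since $t < d(z,w) \leq \max(\abs{z},\abs{w})$, binary search
  between $1$ and $\max(\abs{z},\abs{w})$ finds $\ell = d(z,w)-t$.

  We turn to the running time. Let $n$ be the total size of the two SLPs.
  Proposition~\ref{prp:pieces} and equality tests yield a duplicate-free list of
  SLPs for $P$ in polynomial time. Lemma~\ref{lem:labelled} is applied once to
  each of them, and the children are located in the list by equality tests. Note
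  that the SLPs in the list are extracted directly from the input; no
  construction is iterated along the recursion. The table has $\abs{P}^2$
  entries. Every piece has length at most $2^n$, so each entry needs $\Oh(n)$
  calls of Algorithm~\ref{alg:test}. One call compares polynomially many pairs of
  letters, with at most $\abs{A}$ table look-ups per pair. It then renames the
  letters in two SLPs of polynomial size and performs one equality test.
\end{proof}

\section{Computing shortest distinguishers}\label{sec:distinguisher}

The only distinguisher of $a^N$ and $a^{N+1}$ is $a^{N+1}$, so a shortest
distinguisher cannot be written out in polynomial time. The proofs in
Section~\ref{sec:reduction} show, however, that some shortest distinguisher
compresses well.

\begin{theorem}\label{thm:distinguisher}
  Given SLPs for two distinct words $u$ and $v$, one can compute an SLP for a
  shortest distinguisher of $u$ and $v$ in deterministic polynomial time.
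\end{theorem}

\begin{proof}
  We describe a recursive procedure which also reports which of the two words
  contains the distinguisher. If $\alp(u) \neq \alp(v)$, it returns a letter.
  Otherwise, we use the notation of Section~\ref{sec:reduction}, exchanging $u$
  and $v$ if necessary to ensure $s \leq t$. The end of the $j$-th arch is found
  from the $j$-th occurrence of $\#$ in the words $\widehat{u}$ and $\widehat{v}$
  of Lemma~\ref{lem:arches}. Hence, by Theorem~\ref{thm:main}, we can compute
  $D_j$ for any given $j$. As the sequence $D_0,\ldots,D_s$ is nondecreasing,
  binary search yields the largest $j \leq s$ with $D_j=D_0$. We first construct
  a shortest distinguisher $w$ of $R_j$ and $S_j$.

  If $j=s$, we obtain $w$ by a recursive call on $R_s$ and $S_s$. Suppose that
  $j<s$, and abbreviate $U=U_{j+1}$, $V=V_{j+1}$, $R=R_{j+1}$ and $S=S_{j+1}$.
  The inequality $D_j<D_{j+1}$ means $d(UR,VS) \leq d(R,S)$. By
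  Proposition~\ref{prp:step}, some $b \in B$ satisfies
  \begin{equation*}
    d(UR,VS) = d(U/b,V/b) + 1 + \mu_b(R).
  \end{equation*}
  We find $b$ by trying all letters. A recursive call gives a shortest
  distinguisher $z$ of $U/b$ and $V/b$, and Lemma~\ref{lem:matrix} gives a
  shortest $b$-witness $q$ for $R$. The word $w=zbq$ has length $d(UR,VS)$. By
  Lemma~\ref{lem:exchange} and its proof, it distinguishes $UR$ from $VR$, and
  $w \prec UR$ holds if and only if $z \prec U/b$. Since $\abs{w} \leq d(R,S)$,
  Lemma~\ref{lem:cancel}(b) shows $VR \sim_{\abs{w}} VS$. Therefore, $w$ also
  distinguishes $UR=R_j$ from $VS=S_j$.

  If $w \prec R_j$, let $p$ consist of the last letters of $V_1,\ldots,V_j$.
  Otherwise, let $p$ consist of the last letters of $U_1,\ldots,U_j$. Applying
  Lemma~\ref{lem:cancel}(a) $j$ times shows that $pw$ is a subword of $u$ only in
  the first case, and of $v$ only in the second. Its length is $D_j = d(u,v)$.
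  The word $p$ is the image of a prefix of $[V_1] \cdots [V_t]$ or of
  $[U_1] \cdots [U_s]$ under a letter-to-letter morphism, so
  Lemma~\ref{lem:arches} provides an SLP for it.

  The procedure makes a single recursive call. Its two arguments either have
  different alphabets, or they have a common alphabet smaller than $B$. Hence
  there are at most $\abs{A}+1$ calls in total. All arguments are factors of the
  original input words. We pass them as pairs of positions and extract their SLPs
  from the input. Thus every call takes polynomial time and adds polynomially
  many rules to the output.
\end{proof}

\begin{example}
  In the running example, $D_0=D_1=4$ and $D_2=\infty$, so $j=1$. For the letter
  $b$, the children $aa$ and $aab$ are distinguished by $z=b$, and $q=b$ is a
  shortest $b$-witness for the rest. This gives $w=bbb$, which is a subword of
  $S_1=aabbcb$ but not of $R_1=aabcb$. With $p=c$, we obtain the shortest
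  distinguisher $cbbb$.
  \qed
\end{example}

\section{The size of normal forms}\label{sec:nf}

Fix a linear order on the letters. The \emph{shortlex normal form} of $u$ for
$\sim_k$ is the lexicographically first among the shortest words in the class of
$u$. In this section, we show that normal forms are not a viable route to
Theorem~\ref{thm:main}. We call $x_i+y_i$ the \emph{weight} of position $i$, and
we use the following results of Fleischer and
Kufleitner~\cite[Proposition~1, Theorems~4 and~8]{FK18}.
\begin{itemize}
\item[(N1)] Deleting a position of weight greater than $k+1$ preserves the
  $\sim_k$-class.
\item[(N2)] Suppose that all positions of $a_1 \cdots a_n$ have weight at most
  $k+1$, and that $a_i \leq a_{i+1}$ whenever $i$ and $i+1$ have the same
  attribute and weight $k+1$. Then $a_1 \cdots a_n$ is in shortlex normal form.
\end{itemize}

Let $s_1,\ldots,s_r$ be positive integers with $r \geq 1$. For
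$I \subseteq \os{1,\ldots,r}$, we write $s(I) = \sum_{i \in I} s_i$, and we put
$\sigma = s_1 + \cdots + s_r$. Let $A_0=\os{a}$ and
$A_i = A_{i-1} \cup \os{b_i,c_i}$ with new letters $b_i$ and $c_i$. Let the word
$C_i$ consist of $b_i$ followed by one copy of each letter of $A_{i-1}$. For
words $P$ and $Q$ with $\alp(P)=\alp(Q)=A_{i-1}$, we define
\begin{equation*}
  F_i(P,Q) = P \, C_i^{\,s_i+1} \, c_i \, Q \, C_i.
\end{equation*}
This word has the alphabet $A_i$.

\begin{lemma}\label{lem:weights}
  In $F_i(P,Q)$, the weight of every position of $P$ exceeds its weight in $P$ by
  $s_i+2$, and the weight of every position of $Q$ exceeds its weight in $Q$ by
  $2$. All other positions have weight at most $s_i+4$.
\end{lemma}

\begin{proof}
  By \eqref{eq:y} and Lemma~\ref{lem:shift}, appending a $B$-co-arch to a word
  over $B$ raises each of its $y$-coordinates by one; the $x$-coordinates do not
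  change. Symmetrically, prepending a $B$-arch raises each $x$-coordinate by one.
  The word $P$ is followed by $s_i+1$ copies of the
  $(A_{i-1} \cup \os{b_i})$-co-arch $C_i$ and then by the $A_i$-co-arch
  $c_iQC_i$. The word $Q$ is followed by $C_i$, and $QC_i$ is preceded by the
  $A_i$-arch $PC_i^{s_i+1}c_i$. This proves the first two assertions.

  Consider a position in the $j$-th copy of $C_i$ for $j \leq s_i+1$. It is
  reached by $j$ instructions $\X_{b_i}$ and at most one further instruction. Its
  $y$-coordinate is $1$ within its copy, and $s_i+2-j$ co-arches follow. Hence
  its weight is at most $(j+1)+(s_i+3-j) = s_i+4$. The position of $c_i$ has
  weight $2$. A position in the final copy of $C_i$ has $y$-coordinate $1$, and
  it is reached by $\X_{c_i}\X_{b_i}$ and at most one further instruction. Its
  weight is thus at most $4$.
\end{proof}

Let $e=(e_I)$ be a family of positive integers indexed by the subsets of
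$\os{1,\ldots,r}$. We put $W_{0,I} = a^{e_I}$ and
\begin{equation*}
  W_{i,I} = F_i\bigl(W_{i-1,I \cup \os{i}},\, W_{i-1,I}\bigr)
  \qquad\text{for } 1 \leq i \leq r \text{ and } I \subseteq \os{i+1,\ldots,r}.
\end{equation*}
Let $W(e) = W_{r,\emptyset}$. Each word $W_{0,I}$ is used exactly once in this
construction, and we call the corresponding factor of $W(e)$ the \emph{leaf $I$}.
Let $u_M$ be the word $W(e)$ in which all $e_I$ are equal to $M$. In this case,
$W_{i,I}$ does not depend on $I$. By repeated squaring, we can therefore
construct an SLP for $u_M$ of size $\Oh(r^2 + \log M + \sum_i \log s_i)$.

\begin{proposition}\label{prp:nf}
  Let $N=\sigma+2$, let $k=N+2r$, and let $M \geq 1$. The shortlex normal form of
  $u_M$ for $\sim_k$ is $W(e)$ with $e_I = \min(M,\,N-s(I))$.
\end{proposition}

\begin{proof}
  First consider an arbitrary family $e$. Within $a^{e_I}$, every position has
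  weight $e_I+1$. By Lemma~\ref{lem:weights}, the positions of the leaf $I$ have
  weight $e_I+1+2r+s(I)$ in $W(e)$, and all positions outside the leaves have
  weight at most $\sigma+2r+2=k$. The weight in the leaf $I$ exceeds $k+1$ if and
  only if $e_I > N-s(I)$. Note that $N-s(I) \geq 2$.

  Starting from $u_M$, we can thus use (N1) to shorten the leaves one letter at a
  time until $e_I = \min(M,N-s(I))$ for all $I$. Then all weights are at most
  $k+1$, and all positions of weight $k+1$ carry the letter $a$. By (N2), this is
  the normal form.
\end{proof}

\begin{theorem}\label{thm:nf}
  For every $r \geq 1$, there are a word over $2r+1$ letters with an SLP of size
  $\Oh(r^2)$ and a number $k$ with $\Oh(r)$ bits such that every SLP for the
  shortlex normal form of this word for $\sim_k$ has size at least $2^{r-1}$.
  Moreover, computing the length of the shortlex normal form from an SLP and a
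  binary number $k$ is $\#\mathrm{P}$-hard under polynomial-time Turing
  reductions.
\end{theorem}

\begin{proof}
  Apply Proposition~\ref{prp:nf} with $s_i=2^{i-1}$ and $M=N$. The leaves of the
  normal form have the pairwise distinct lengths $N-s(I)$. Every leaf $I$ with
  $1 \notin I$ stands between $c_1$ and $b_1$. Hence there are $2^{r-1}$ distinct
  $(c_1,b_1)$-gaps, and the first assertion follows from Lemma~\ref{lem:gaps}.

  For the second assertion, we use the $\#\mathrm{P}$-hard problem of counting
  knapsack solutions (see, e.g.,~\cite{DF88}): given $s_1,\ldots,s_r$ and $K$ in
  binary, count the sets $I$ with $s(I) \leq K$. We can assume
  $0 \leq K \leq \sigma$. Let $M=N-K \geq 2$. By Proposition~\ref{prp:nf}, the
  lengths of the normal forms of $u_M$ and $u_{M-1}$ differ by the number of sets
  $I$ with $N-s(I) \geq M$. These are exactly the sets with $s(I) \leq K$.
\end{proof}

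The normal form is large because one factor is truncated in exponentially many
ways, depending on where it occurs. Algorithm~\ref{alg:distance} is not affected
by this: a single table entry $d(z,w)$ decides $z \sim_k w$ for all $k$ at once.

\section{Summary and Outlook}

We have shown that the length of a shortest distinguisher of two SLP-compressed
words can be computed in polynomial time over arbitrary alphabets, and that such
a distinguisher can be returned in compressed form. The ranker counters turn the
arch factorization into an exact recursion on the size of the alphabet. This
recursion meets only polynomially many distinct words, and each of its steps
reduces to equality tests for compressed words.

We have not tried to optimize the degree of the polynomial. Since the
uncompressed problem is solvable in linear time, it is natural to ask whether the
compressed problem over a fixed alphabet can be solved about as fast as a single
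equality test. Furthermore, the lower bounds in Section~\ref{sec:nf} rely on a
growing alphabet. We leave open whether an SLP for the shortlex normal form can
be computed in polynomial time when the alphabet is fixed.

\end{document}
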